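\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumitem,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A Gray code for elimination trees]{A Gray code for the elimination trees of any graph \\ in constant amortized time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elimination tree of a connected graph is obtained by choosing a vertex as the root, deleting it, and recursing on the remaining components.
These trees generalize permutations and binary trees, and rotations between them form the skeleton of the graph associahedron.
Cardinal, Merino, and M\"utze generated them efficiently for chordal graphs, using the zigzag framework of Hartung, Hoang, M\"utze, and Williams, and they proved that their algorithm fails for all other graphs.

We solve the problem for arbitrary graphs.
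Our algorithm walks along a Hamilton cycle of any graph associahedron in constant amortized time per tree, with polynomial delay and memory.
The constant does not depend on the graph, which is new even for chordal graphs.
Moreover, each step changes the parents of at most three vertices, just like a rotation in a binary tree.
This strengthens the theorem of Manneville and Pilaud that graph associahedra are Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

Many classical families of combinatorial objects can be listed so that consecutive objects differ in a small change, and so that each object takes only constant time to produce~\cite{Knu,Mut}.
Two well-known examples of such \emph{Gray codes} are the listing of permutations by adjacent transpositions~\cite{Joh,Tro} and the listing of binary trees by rotations~\cite{LRR}.
Both families are instances of a construction that applies to any graph~$G$.
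An \emph{elimination forest} of~$G$ has one rooted tree for each component~$C$ of~$G$.
This tree consists of a root $v\in C$, whose subtrees form an elimination forest of~$C-v$.
Complete graphs give permutations, paths give binary trees, stars give partial permutations, and matchings give binary strings.
The elimination forests of~$G$ are the vertices of a polytope, the \emph{graph associahedron}~\cite{CD,Pos}, and its edges are the \emph{rotations}, which exchange a vertex with its parent.

The skeleton of this polytope has a Hamilton cycle whenever $G$ has at least two edges~\cite{MP}.
However, an efficient algorithm to traverse a Hamilton path or cycle was known only for chordal graphs~\cite{CMM}.
In this paper we give such an algorithm for all graphs.

\subsection{Overview of our results}

We represent a forest by the array of the parents of its vertices.
A rotation of two vertices may transfer many subtrees from one of them to the other, so it may change almost the entire array.
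We call a rotation \emph{simple} if it transfers at most one subtree, in which case it changes at most three entries.
Our first result is that simple rotations suffice.

\begin{theorem}
\label{thm:cycle}
For any graph with at least two edges, there is a cyclic listing of all elimination forests in which any two consecutive forests differ in a simple rotation.
\end{theorem}

Our main result is that this listing can be computed in optimal total time.
As usual, the algorithm maintains a single array, and it visits a forest by signaling that the array holds this forest.

\begin{theorem}
\label{thm:algo}
There is an algorithm that, given a graph with $n$ vertices, at least two edges, and $N$ elimination forests, visits the forests in the order given by Theorem~\ref{thm:cycle} in total time $O(n+N)$.
The implied constant is absolute.
The memory and the delay between two visits are polynomial in~$n$.
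\end{theorem}

One step of our construction resembles the \emph{zigzag} of Hartung, Hoang, M\"utze, and Williams~\cite{HHMW}.
One part of an object is swept back and forth through all its states, and the rest of the object changes only at the turning points.
In their setting, the swept part is the position of the largest value in a permutation.
In ours, it is the entire elimination tree of the largest component that remains after deleting a cut vertex.
We use this step in two ways.
First, an edge in the interior of the sweep is traversed for \emph{every} state of the remaining components.
This lets us join cycles without prescribing any of their edges in advance.
Second, the turning points are exponentially rare, so we can afford to spend polynomial time on each of them.

\subsection{Related work}

The closest earlier work is due to Cardinal, Merino, and M\"utze~\cite{CMM}, who encoded the elimination forests of a chordal graph as a zigzag language in the sense of~\cite{HHMW}.
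Their algorithm needs average time~$O(\sigma)$ per forest, where $\sigma$ is the maximum number of edges of an induced star, and worst-case time~$O(1)$ if the graph is a tree.
The listing is cyclic for 2-connected chordal graphs, but not for all chordal graphs.
They also showed that their algorithm computes a Hamilton path only if the graph is chordal.
The approach was later extended to chordal hypergraphs~\cite{CHMMM}.
Theorem~\ref{thm:algo} removes the assumption of chordality and the factor~$\sigma$, and it always yields a cycle.

Manneville and Pilaud~\cite{MP} proved the existence of Hamilton cycles in all graph associahedra, generalizing a result of Lucas~\cite{Luc} for the associahedron.
From their proof we borrow the plan of partitioning the trees by their roots and joining the resulting cycles along 4-cycles, a technique that also appears in~\cite{CSW}.
Their induction constructs cycles through prescribed edges and does not come with an efficient algorithm.
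We construct a single cycle for each connected vertex set, and we do not use their theorem.

Joining copies of a cycle alternately at two of its edges is a standard device for Cartesian products (cf.~\cite{BP}).
Our running time analysis is in the spirit of Uno's push-out amortization~\cite{Uno}.

\subsection{Outline of this paper}

In Section~\ref{sec:cycle} we construct the Gray code and prove Theorem~\ref{thm:cycle}.
In Section~\ref{sec:algo} we describe the algorithm and prove Theorem~\ref{thm:algo}.
Section~\ref{sec:limits} discusses what our method does not achieve.

\section{A Gray code by simple rotations}
\label{sec:cycle}

\subsection{Preliminaries}

We fix a graph~$G$ on the vertex set $\{1,\ldots,n\}$, and we identify a set~$U$ of vertices with the subgraph induced by it.
We say that $U$ is \emph{trivial} if it has no edges.
We write $E(U)$ for the set of elimination forests of~$U$, and we define $e(U):=|E(U)|$.
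Isolated vertices play no role in these forests, and we add or omit them freely.
A rooted tree is a \emph{chain} if every vertex has at most one child.

For $v\in U$ and $F\in E(U-v)$, we write $v\cdot F\in E(U)$ for the forest obtained by making~$v$ the parent of the roots of all trees of~$F$ that contain a neighbor of~$v$.
If $U$ is connected, then the sets $v\cdot E(U-v)$, $v\in U$, partition~$E(U)$.

If $w$ is a child of~$v$ in some elimination forest, then the subtree rooted at~$v$ has the form $v\cdot w\cdot F$.
The \emph{rotation} of $v$ and~$w$ replaces this subtree by $w\cdot v\cdot F$.
It changes the parents of $v$, of~$w$, and of the roots of those trees of~$F$ that contain neighbors of both $v$ and~$w$.
The rotation is \emph{simple} if there is at most one such tree.

We let $R(U)$ denote the graph on~$E(U)$ whose edges are the simple rotations.
The mapping $F\mapsto v\cdot F$ embeds $R(U-v)$ into~$R(U)$, and we also apply it to edges and cycles.
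Similarly, suppose that $U'$ and~$C$ are disjoint with no edges between them, and let $Y\in E(C)$.
Then the disjoint union $F\mapsto F+Y$ embeds $R(U')$ into $R(U'\cup C)$.

We need two facts about connected graphs.

\begin{lemma}
\label{lem:noncut}
Let $U$ be connected with $|U|\geq 3$.
Let $H(U)$ be the graph on the non-cut vertices of~$U$ in which $v$ and~$w$ are adjacent if $U-v-w$ is connected.
Then $H(U)$ is connected.
\end{lemma}

\begin{proof}
If $U$ has a Hamilton cycle, then this is also a Hamilton cycle of~$H(U)$, so assume that it has none.
Every non-cut vertex is a leaf of some spanning tree of~$U$, and the leaves of any spanning tree form a clique in~$H(U)$.
As any two spanning trees are connected by edge exchanges, it suffices to show that two spanning trees $T$ and $T+f-g$ share a leaf.
Some leaf of~$T$ is not incident with~$f$, since otherwise $T+f$ would be a Hamilton cycle.
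This vertex is also a leaf of $T+f-g$.
\end{proof}

\begin{lemma}
\label{lem:cut}
Let $w$ be a cut vertex of a connected set~$U$, and let $C$ be a component of~$U-w$.
Then there is a vertex $v\in C$ such that $U-v$ is connected and $C-v$ is connected or empty.
\end{lemma}

\begin{proof}
Root a spanning tree of~$C$ at a neighbor of~$w$, and let $v$ be a vertex of maximum depth.
\end{proof}

Whenever our construction allows a choice, we make it by a fixed rule that depends only on the current vertex set and takes time polynomial in its size.

\subsection{Anchors and ports}

For every connected set~$U$ with $|U|\geq 2$, we will construct a Hamilton cycle~$Z(U)$ of~$R(U)$ with two distinguished edges $a(U)$ and~$b(U)$.
If $|U|=2$, then $R(U)$ is a single edge, and we regard it as a cycle of length~2 with parallel edges $a(U)$ and~$b(U)$.

Now let $U$ be any nontrivial set.
We order its components by decreasing size, breaking ties by the smallest vertex, and we call the first one the \emph{main component}~$K=K(U)$.
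An \emph{anchor} of~$U$ is an edge
\[
a(K)+B\quad\text{or}\quad b(K)+B,\qquad B\in E(U\setminus K),
\]
and we refer to~$B$ as its \emph{base}.
If $|K|=2$ and $U$ has more than one edge, then the two anchors with the same base are considered equal.
In all cases, $U$ has at least two anchors.

The cycles $Z(U)$ for connected sets with $|U|\geq 3$ will have the following properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=11mm]
\item $Z(U)$ contains four distinct edges $a(U),b(U),h_1,h_2$. We call $h_1$ and $h_2$ its \emph{hinges}.
\item The end vertices of $a(U)$ and $b(U)$ are chains. The two end vertices of~$a(U)$ have different roots, and neither root is a cut vertex of~$U$.
\item For every $w\in U$ for which $U-w$ is nontrivial, $Z(U)$ contains an edge $p(U,w)=w\cdot f$, called a \emph{port}, where $f$ is an anchor of $U-w$ whose base consists of chains. If $U-w$ is connected, then $f=a(U-w)$.
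\item If $U$ is a star with center~$c$ and $\ell$ is one of its two smallest leaves, then $Z(U)$ contains the edge $s(U,\ell)$ that rotates $c$ and~$\ell$ in the unique tree with root~$c$.
\end{enumerate}

If $|U|=3$, then $R(U)$ is a 5-cycle or a 6-cycle, and we define $Z(U):=R(U)$.
Write $U=\{v,w,x\}$, where $v$ and~$w$ are non-cut vertices, and denote chains by their vertices from top to bottom.
We let $a(U)$ join the chains $vwx$ and $wvx$, we let $b(U)$ join the chains $vwx$ and~$vxw$, and we take any two other edges as hinges.
Then (P1)--(P4) hold.

\subsection{Disconnected sets}
\label{sec:zigzag}

Let $U$ be nontrivial with main component~$K$, and suppose that $Z(C)$ has been defined for each nontrivial component~$C$ of~$U$.
For any forest $B\in E(U\setminus K)$ consisting of chains, we define a cycle $Z(U,B)$.
The forest~$B$ only fixes where the zigzag starts, which will matter in Section~\ref{sec:algo}.

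If $K$ is the only nontrivial component, then $Z(U,B):=Z(K)$.
Otherwise, let $C$ be the last nontrivial component, let $U':=U\setminus C$, and write $B=B'+Y_1$ with $Y_1\in E(C)$.
Deleting one of the two edges at~$Y_1$ from~$Z(C)$ gives a Hamilton path $Y_1,\ldots,Y_m$ of~$R(C)$, which we call the \emph{slow path}.
Let $h_1,h_2$ be the hinges of $Z':=Z(U',B')$.
If $U'$ has only one edge, then $|C|=2$ and $m=2$, and we need only the single hinge $h_1:=b(K)$.

We start with the disjoint cycles $Z'+Y_i$, $i=1,\ldots,m$.
We label the edges of the slow path alternately with $h_1$ and~$h_2$, starting with~$h_1$.
For each edge $Y_iY_{i+1}$, with label $h=XX'$ say, we remove the edges $h+Y_i$ and $h+Y_{i+1}$, and we add the two edges
\[
\{X+Y_i,\,X+Y_{i+1}\}\quad\text{and}\quad\{X'+Y_i,\,X'+Y_{i+1}\}.
\]
The result is $Z(U,B)$, and its hinges are the two edges added for $i=1$.
In words, the hinges cut $Z'$ into two paths.
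The first is swept back and forth while we move forward along the slow path, and the second is swept back and forth while we return.

\begin{lemma}
\label{lem:zigzag}
$Z(U,B)$ is a Hamilton cycle of~$R(U)$ that contains every anchor of~$U$.
If $U$ has at least two edges, then its hinges are not anchors.
\end{lemma}

\begin{proof}
We argue by induction on the number of nontrivial components, where the basis is given by~(P1).
The edges removed from any one copy of~$Z'$ are distinct, so the $i$th exchange merges the copy $Z'+Y_{i+1}$ with the cycle formed by the previous copies.
Hence we obtain a Hamilton cycle.
As $K(U')=K$, the anchors of~$U$ are the edges $f+Y_i$, where $f$ is an anchor of~$U'$.
If $U'$ has at least two edges, then none of them is removed, by induction.
If $U'$ has one edge, then $a(K)+Y_1$ and $a(K)+Y_2$ remain, and these are all the anchors.
Lastly, the new hinges rotate vertices of~$C$, so they are not anchors.
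\end{proof}

\subsection{Connected sets}
\label{sec:connected}

Let $U$ be connected with $|U|\geq 4$, and suppose that (P1)--(P4) hold for all smaller connected sets with at least three vertices.
For each non-cut vertex~$v$ we take the cycle $Z_v:=v\cdot Z(U-v)$, which visits all trees with root~$v$.
By Lemma~\ref{lem:noncut}, we can choose a spanning tree~$\tau$ of~$H(U)$.
If $U$ is a star, then $H(U)$ is the complete graph on its leaves, and we require that $\tau$ contains the edge $\ell_1\ell_2$ between the two smallest leaves.

To \emph{glue $v$ and $w$ along an edge~$f$} of $R(U-v-w)$ means the following.
We remove the edges $v\cdot w\cdot f$ and $w\cdot v\cdot f$, and for both end vertices~$F$ of~$f$ we add the edge between $v\cdot w\cdot F$ and $w\cdot v\cdot F$.
We perform three kinds of operations.

\medskip\noindent
\emph{(G1) Non-cut vertices.}
Let $vw$ be an edge of~$\tau$, different from $\ell_1\ell_2$ if $U$ is a star.
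The set $J:=U-v-w$ is connected and has at least two vertices.
By~(P3), the cycle $Z_v$ contains $v\cdot w\cdot a(J)$, and $Z_w$ contains $w\cdot v\cdot a(J)$.
We glue $v$ and~$w$ along~$a(J)$.
The added rotations are simple, as $J$ has only one component.

\medskip\noindent
\emph{(G2) Cut vertices.}
Suppose that $U$ is not a star, and let $w$ be a cut vertex.
Then $U-w$ is nontrivial.
Let $K:=K(U-w)$, let $C\neq K$ be another component of~$U-w$, and choose $v\in C$ by Lemma~\ref{lem:cut}.
The main component of $J:=U-v-w$ is still~$K$.
By~(P3), we have $p(U-v,w)=w\cdot f$ for an anchor~$f$ of~$J$ whose base~$B_0$ consists of chains.

As $v$ has no neighbor in~$K$, the edge $v\cdot f$ is an anchor of~$U-w$, with base $B:=v\cdot B_0$.
This base consists of chains, because $C-v$ is connected or empty.
We define
\[
Z_w:=w\cdot Z(U-w,B).
\]
By Lemma~\ref{lem:zigzag}, this cycle visits all trees with root~$w$ and contains $w\cdot v\cdot f$.
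As $Z_v$ contains $v\cdot w\cdot f$, we can glue $v$ and~$w$ along~$f$.
The added rotations are simple, as all neighbors of~$v$ in~$J$ lie in~$C-v$.

\medskip\noindent
\emph{(G3) The center of a star.}
Suppose that $U$ is a star with center~$c$.
For a set $W\ni c$, write $T(W)$ for the unique tree on~$W$ with root~$c$.
By~(P4), the cycles $Z_{\ell_1}$ and~$Z_{\ell_2}$ contain the edges $\ell_1\cdot s(U-\ell_1,\ell_2)$ and $\ell_2\cdot s(U-\ell_2,\ell_1)$, respectively.
We remove these two edges.
We add the path
\[
\ell_1\cdot T(U-\ell_1),\quad T(U),\quad \ell_2\cdot T(U-\ell_2),
\]
and the edge between $\ell_1\cdot\ell_2\cdot T(U-\ell_1-\ell_2)$ and $\ell_2\cdot\ell_1\cdot T(U-\ell_1-\ell_2)$.
These three rotations are simple.

\medskip
We let $Z(U)$ be the result of all these operations.

\subsection{Proof of Theorem~\ref{thm:cycle}}

\begin{lemma}
\label{lem:connected}
$Z(U)$ is a Hamilton cycle of~$R(U)$, and it satisfies (P1)--(P4).
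\end{lemma}

\begin{proof}
For a cut vertex~$w$ treated in~(G2), exactly one edge is removed from~$Z_w$.
For a non-cut vertex~$v$, the edges removed from~$Z_v$ are images of ports $p(U-v,w)$ for distinct vertices~$w$, and possibly the image of one edge $s(U-v,\ell)$.
Both end vertices of $p(U-v,w)$ have root~$w$, whereas $s(U-v,\ell)$ changes the root.
Hence no edge is removed twice.
The pairs of cycles joined by the operations form a tree, namely $\tau$ with each cut vertex from~(G2) attached as a leaf.
Each operation therefore merges two different cycles, and (G3) also inserts the only tree not covered by any of them.
This shows that $Z(U)$ is a Hamilton cycle.

Operation (G1) is applied at least once, since $U$ has at least two non-cut vertices, and at least three if it is a star.
We let $a(U)$ and~$b(U)$ be the two edges added by its first application.
Then (P2) holds, as the end vertices of $a(J)$ are chains.
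If $U$ is not a star, then there are $|U|-1\geq 3$ gluings, and we take the two edges added by another one as hinges.
If $U$ is a star, then the two edges at~$T(U)$ are $s(U,\ell_1)$ and~$s(U,\ell_2)$, and we take them as hinges.
This proves (P1) and~(P4).

It remains to define the ports.
Let $w$ be a non-cut vertex.
By~(P2), the edge $a(U-w)$ is neither a port nor an edge $s(U-w,\ell)$.
Consequently, $p(U,w):=w\cdot a(U-w)$ has not been removed.
Now let $w$ be a cut vertex as in~(G2).
The cycle $Z(U-w,B)$ contains all anchors of~$U-w$, and only one of them, with base~$B$, has been used.
If there is a second anchor~$f'$ with base~$B$, we take it.
Otherwise, $U-w$ has at least two nontrivial components, all of size~2, and we let $f'$ be the anchor whose base differs from~$B$ in the second component.
In both cases, $p(U,w):=w\cdot f'$ satisfies~(P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
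By Lemma~\ref{lem:connected} and induction, the cycle $Z(U)$ exists for every connected set~$U$ with $|U|\geq 2$.
Every connected set has an elimination tree that is a chain, obtained by repeatedly deleting a non-cut vertex.
We can thus choose a base~$B$ consisting of chains and apply Lemma~\ref{lem:zigzag} to the entire vertex set of~$G$.
\end{proof}

For example, let $G$ be the cycle $(1,2,3,4)$, the smallest graph that is not chordal, and let $\tau$ be the path $(1,2,3,4)$.
Describing each tree by an order in which its vertices can be deleted, we obtain the cyclic listing
\begin{gather*}
1234,\ 1324,\ 1432,\ 1423,\ 1243,\ 2143,\ 2413,\ 2341,\ 3241,\ 3421,\\
4321,\ 4213,\ 4123,\ 4132,\ 4312,\ 3412,\ 3124,\ 3214,\ 2314,\ 2134.
\end{gather*}

\section{Efficient generation}
\label{sec:algo}

In this section we show that each edge of our cycle can be traversed in time polynomial in the size of the vertex set for which it was introduced.
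We then show that these times have a bounded average.

\subsection{Preliminaries}

The \emph{size} of a cycle $Z(U)$ or $Z(U,B)$ is the number of non-isolated vertices of~$U$.
A cycle of size at least~4 is built from \emph{subcycles} of smaller size.
These are the copies of~$Z'$ in Section~\ref{sec:zigzag}, and the cycles~$Z_v$ in Section~\ref{sec:connected}.
We call these two constructions a \emph{zigzag step} and a \emph{root step}, respectively.

We say that the edges added in the step are \emph{new}, and in a cycle of size at most~3 all edges are new.
Note that a removed edge is replaced, at each of its two end vertices, by one new edge.
Every edge of a cycle is either new or comes from a subcycle, and we define its \emph{level} as the size of the cycle in which it is new.

We store the adjacency matrix of the non-isolated vertices of~$G$.
For a cycle of size~$k$, the word `polynomial' always means polynomial in~$k$, independently of~$n$.

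\subsection{Local computations}

In a zigzag step, the current forest alone does not readily tell us the labels on the slow path, as they depend on the parity of a position in an exponentially long list.
We therefore store them.
The \emph{state} of a forest~$X$ on a cycle consists of~$X$ and the following data.
In a root step, we store the state of the corresponding forest on its subcycle, if there is one.
In a zigzag step, where $X=X'+Y_i$, we store the state of~$X'$ on~$Z'$, the state of~$Y_i$ on~$Z(C)$, and the labels of the at most two edges of the slow path at~$Y_i$.
A state has polynomial size.

\begin{lemma}
\label{lem:local}
The following can be computed in polynomial time:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item the ports, hinges, removed edges and new edges of a root step, and the bases chosen in~(G2);
\item the states of the end vertices of the new edges of a root step;
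\item the hinges of any cycle $Z(U,B)$;
\item given the state of a forest on a cycle, the two incident edges and the states of their other end vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The edges $a(U)$ and $b(U)$ are obtained from a single edge~$a(J)$ with $|J|=|U|-2$, so the recursion that computes them does not branch.
If $w$ is a non-cut vertex, then $p(U,w)$ is obtained from $a(U-w)$.
If $w$ is a cut vertex, then it is obtained from $a(K)$, $b(K)$, and the single port $p(U-v,w)$.
Hence each port can be computed in polynomial time, and the remaining objects are determined by $O(|U|)$ ports and edges $s(U-\ell_i,\ell_j)$.

(ii) In a chain, the proper descendants of any vertex form a connected or empty set.
So the state of a chain involves no zigzag steps and is determined by the chain.
The same holds for all trees of a star, which settles (G1) and~(G3).

In~(G2), the end vertices are $v\cdot w\cdot F$ and $w\cdot v\cdot F$, where $F$ is an end vertex of~$f$.
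If $|K|=2$, then every slow path involved is a single edge with label~$h_1$, and the states are determined by the forests.
So let $|K|\geq 3$.
We need the state of $v\cdot F$ on $Z(U-w,B)$.
This forest is a chain on~$K$ together with~$B$, so in each zigzag step we are at the chain~$Y_1$, whose only slow edge has label~$h_1$.
We also need the state of $w\cdot F$ on $Z(U-v)$.
If $J$ is connected, then this tree is a chain.
Otherwise $w$ is a cut vertex of~$U-v$.
As $|K|\geq 3$, the port $p(U-v,w)$ was chosen with the same base as the subcycle containing it, so this subcycle is $w\cdot Z(J,B_0)$.
Again, we are at~$Y_1$ in each zigzag step.

(iii) The hinges of a zigzag step are determined by the hinge~$h_1$ of~$Z'$ and by~$Y_2$.
To find the neighbors of the chain~$Y_1$ on~$Z(C)$, we pass through at most $|C|$ root steps and apply~(i) to each.

(iv) In a root step, we make one recursive call for the subcycle, and we replace any removed edge by the new one, using (i) and~(ii).
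In a zigzag step, we make one call for~$Z'$ and one for~$Z(C)$.
By~(iii) and the stored labels, we know which edges at~$X'$ are replaced by slow edges.
When we move along a slow edge, the state of~$X'$ stays the same, and the next slow edge, if any, gets the other label.
The two calls concern disjoint vertex sets, so the total number of calls is linear.
\end{proof}

\subsection{The algorithm}

Lemma~\ref{lem:local}~(iv) already gives polynomial delay.
To obtain constant amortized time, we must avoid recomputing the upper levels while we walk inside a subcycle.
We do this by telling each subcycle at which edges to stop.

\begin{mdframed}
\noindent\textbf{Algorithm E} \emph{(Elimination forests).}
The input is a cycle~$Z$, specified by $U$ and~$B$, the state of the current forest, the edge of~$Z$ along which we arrive, and a set~$M$ of \emph{marked} edges of~$Z$.
The algorithm walks along~$Z$ until the next edge is marked.
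It returns this edge and the current state.
\begin{enumerate}[label=\textbf{E\arabic*.},leftmargin=9mm]
\item{} [Small cycle] If $Z$ has size at most~3, then do this directly, visiting each forest reached.
\item{} [Descend] Call Algorithm~E for the subcycle containing the current forest, marking those of its edges that are in~$M$ or that were removed. Let $f$ be the returned edge. If $f$ was not removed, then return~$f$.
\item{} [Rotate] Let $g$ be the new edge that replaces~$f$ at the current forest. If $g\in M$, then return~$g$. Otherwise perform the rotation~$g$, update the state, visit the resulting forest, and go to~E2.
\end{enumerate}
\end{mdframed}

If we arrive along a new edge, then the call in step~E2 is told that we arrive along the removed edge that it replaces.
At the tree $T(U)$ from~(G3), which lies on no subcycle, we skip~E2 and let $g$ be the other edge at this tree.
By induction on the size, the algorithm follows~$Z$ as specified.
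To list all forests, we start at an end vertex of an anchor with base~$B$ and visit it.
We mark this anchor and regard it as the edge of arrival.
The initial state is known, as in the proof of Lemma~\ref{lem:local}~(ii).

\begin{lemma}
\label{lem:marks}
In this run, every call for a cycle of size~$k$ has $O(k)$ marked edges.
\end{lemma}

\begin{proof}
We claim that for a connected set every marked edge is a port or a new edge, and that in a zigzag step the marked edges are at most two anchors and at most two hinges.
This holds for the initial call.
Recall that the anchors of a connected set, the edges $s(U,\ell)$, and all hinges are new edges, and note that a new edge is never passed on to a subcycle.

Consider a root step.
For a non-cut vertex~$v$, the cycle $Z(U-v)$ receives its removed edges, which are ports or new, and possibly the edge $a(U-v)$ from the port~$p(U,v)$.
For a cut vertex~$w$, the cycle $Z(U-w,B)$ receives the removed anchor and possibly the anchor from~$p(U,w)$.
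In a zigzag step, a copy of~$Z'$ receives at most two anchors and at most two of its own hinges.
This proves the claim, and a root step has only $O(k)$ ports and new edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}}

\begin{lemma}
\label{lem:average}
For every $d\geq 1$ there is a constant~$\gamma_d$, independent of~$G$, such that in each of our cycles the average of $\operatorname{level}(f)^d$ over all edges~$f$ is at most~$\gamma_d$.
\end{lemma}

\begin{proof}
A connected set with at least two vertices has two non-cut vertices, so $e(C)\geq 2^{|C|-1}$ for connected~$C$ by induction.
Multiplying over the components shows that a cycle of size~$k$ has at least $2^{k/2}$ edges.

Let $r_k$ be the maximum of the average in question over all cycles of size at most~$k$ in all graphs.
We have $r_3\leq 3^d$.
Consider a cycle of size $k\geq 4$.
Its subcycles are disjoint, so the edges that are not new contribute at most $r_{k-1}$ to the average.
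A root step has at most $2k$ new edges, which is a fraction of at most $2k\,2^{-k/2}$ of all edges.
A zigzag step has fewer than $2m$ new edges out of $m\cdot e(U')$.
As $C$ is a smallest nontrivial component, $Z'$ has size at least~$k/2$, so this fraction is at most $2\cdot 2^{-k/4}$.
In both cases we obtain
\[
r_k\leq r_{k-1}+2k^{d+1}2^{-k/4},
\]
and the lemma follows, as the series $\sum_k k^{d+1}2^{-k/4}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Each rotation is simple, so performing it in the parent array takes constant time once its at most three affected vertices are known.
By Lemmas~\ref{lem:local} and~\ref{lem:marks}, there is an absolute constant~$c$ with the following property.
A call of size~$k$ that itself performs $t$ rotations takes time $O((t+1)k^c)$, not counting its recursive calls.

Every call except the initial one is either the first recursive call of its caller, or it directly follows a rotation performed by its caller.
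A rotation of level~$k$ thus starts a sequence of at most $k$ nested calls, each of size less than~$k$.
We charge the startup costs of these calls to the rotation, whose total charge is then $O(k^{c+1})$.

Let $n'$ be the number of non-isolated vertices of~$G$.
Reading the input, initializing, and starting the initial sequence of calls takes time $O(n)$ plus a polynomial in~$n'$.
This is $O(n+N)$, as $N\geq 2^{n'/2}$.
By Lemma~\ref{lem:average} with $d=c+1$, all remaining charges sum to~$O(N)$.

Lastly, the recursion depth is at most~$n$ and each call stores polynomially many items, which bounds the memory.
Between two consecutive visits, at most $n$ calls are started and at most $n$ calls return, which bounds the delay.
This completes the proof.
\end{proof}

\section{Limitations of our approach}
\label{sec:limits}

The bound in Theorem~\ref{thm:algo} is amortized, and we have made no attempt to optimize the constant.
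We do not obtain constant worst-case delay, so if $G$ is a tree, the algorithm from~\cite{CMM} remains stronger in this respect.
Whether constant worst-case delay is possible for all graphs is left open.

Our construction also uses that $G$ is a graph.
Graph associahedra are special cases of the nestohedra of building sets~\cite{Pos}, whose vertices can be partitioned by their roots in the same way.
However, a connected building set need not have any element whose removal keeps it connected, so Lemmas~\ref{lem:noncut} and~\ref{lem:cut} have no direct analogues, and our proof does not extend to these polytopes.

\end{document}
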